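\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Classification of multiplicity structures]{Classification of the multiplicity structures of measure fibers under factor codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yoo proved that the multiplicities of the ergodic lifts of an ergodic measure under a finite-to-one factor map add up to the degree. For every finite-to-one factor code on an irreducible shift of finite type, we determine exactly which lists of multiplicities occur. Over fully supported measures on an infinite image, they are the lists of orbit sizes of the subgroups of one computable transitive permutation group. Below the topological entropy, we also determine the possible isomorphism types of the lifts. For infinite-to-one codes, we classify the lists of multiplicities of relative equilibrium states over fully supported measures. In particular, the class degree bound on the number of these states is attained for every code with infinite image and every H\"older potential. We also answer the three questions raised in Yoo's paper.
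\end{abstract}

\maketitle

\section{Introduction}

A factor code $\pi:X\to Y$ on an irreducible shift of finite type (SFT) comes with an integer that controls its measure fibers. If the code is finite-to-one, this is the degree, and it bounds the number of ergodic lifts of a fully supported ergodic measure $\nu$ on $Y$. If the code is infinite-to-one, one counts only the lifts $\mu$ that maximize entropy, or more generally $h(\mu)+\int f\,d\mu$ for a H\"older function $f$. These are the relative equilibrium states, and the integer is the class degree.

In the finite-to-one case, Yoo \cite{Y} turned the bound into an equality. For any factor map of topological dynamical systems, and any ergodic $\nu$ whose typical fiber has $d_\nu<\infty$ points, he defined the multiplicity $m(\mu)$ of each ergodic lift $\mu$ and proved
\begin{equation}\label{eq:yoo}
\sum_\mu m(\mu)=d_\nu .
\end{equation}
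In the infinite-to-one case, finiteness for $f=0$ is due to Petersen, Quas and Shin \cite{PQS}. The class degree bound is due to Allahbakhshi and Quas \cite{AQ} for $f=0$, and to Allahbakhshi, Antonioli and Yoo \cite{AAY} in general. Yoo gave a class degree version of \eqref{eq:yoo} in \cite{Y15}. In \cite{Y18} he split every such code into a code of class degree one followed by a finite-to-one code, and deduced that the relative equilibrium state over a fully supported Markov measure is unique. Antonioli, Hong and Quas \cite{AHQ} interpreted the count with multiplicity as the dimension of an Oseledets space.

These results leave open which multiplicities a given code actually produces. Formula \eqref{eq:yoo} allows too many.

\begin{example}\label{ex:intro}
Let $\pi(x)_i=x_i+x_{i+1} \pmod 5$ on the full $5$-shift. Every fiber has five points, so \eqref{eq:yoo} allows all seven partitions of $5$. We will see that exactly three occur: $(5)$, $(1,2,2)$ and $(1,1,1,1,1)$. They are the lists of orbit sizes of the subgroups of the symmetry group of a pentagon.
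\end{example}

In this paper we replace \eqref{eq:yoo} by a condition that is necessary and sufficient. The multiplicities over $\nu$ are the orbit sizes of a permutation group $G_\nu$. For a finite-to-one code on an irreducible SFT, we give a finite procedure that lists all the groups $G_\nu$, with no assumption on the support of $\nu$ (Theorem~\ref{thm:all}). For fully supported $\nu$ the answer is simpler, and holds for codes between infinite irreducible sofic shifts: \emph{the groups $G_\nu$ are exactly the subgroups of one transitive group $G_\pi$} (Theorem~\ref{thm:full}). Each subgroup occurs over hidden Markov measures of every entropy in $(0,h(Y))$. Below $h(Y)$ one can even prescribe $\nu$ and all its lifts up to isomorphism, and the only obstruction comes from a period (Theorem~\ref{thm:universal} and Corollary~\ref{cor:types}).

For infinite-to-one codes the group is not enough, because the transition classes may have different pressures. We show that one further datum suffices, a linear subspace $V_f\subset\mathbb R^c$, where $c$ is the class degree. The lists of multiplicities of relative equilibrium states over fully supported measures are exactly the lists of orbit sizes of $H$ on
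\[
\{i: v_i=\max\nolimits_j v_j\},
\]
where $H$ is a subgroup and $v\in V_f$ is fixed by $H$ (Theorem~\ref{thm:class}). Taking $H$ trivial and $v=0$ shows that \emph{the bound of \cite{AQ,AAY} is attained for every code with infinite image and every H\"older potential}. It is attained over a hidden Markov measure, in contrast with the uniqueness over Markov measures.

We also settle the three questions in \cite{Y}. Two of them ask whether a generic measure has $N$ ergodic lifts under the difference map mod $N$, and three under the map of Example~\ref{ex:intro}. In fact a generic measure has only one lift (Corollary~\ref{cor:generic}). The third asks for an algorithm that counts the ergodic lifts of a hidden Markov measure, and Theorem~\ref{thm:algorithm} gives one.

The groups themselves are not new. The group $G_\nu$ is the Mackey group of a finite extension (see \cite{Z}), and the construction of $G_\pi$ goes back to the almost topological classification of finite-to-one codes by Adler, Kitchens and Marcus \cite{AKM}. Our contribution is the realization results and the classifications that follow from them. In related recent work, Liu \cite{L} proves a degree formula for minimal systems over their maximal equicontinuous factors, and realizes every multiplicity profile by constructing a suitable system. In our problem the map is given and only the measure may vary. Kang and J\"ager \cite{KJ} study lifts of strictly ergodic subshifts under permutative codes, using permutations attached to words.

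Section~\ref{sec:back} collects the known facts that we use. Section~\ref{sec:group} defines $G_\nu$ for general factor maps. Section~\ref{sec:stab} constructs measures with a prescribed stabilizer on an SFT with a free group action, and Section~\ref{sec:finite} applies this to finite-to-one codes. Section~\ref{sec:ex} contains examples, and Section~\ref{sec:infinite} treats infinite-to-one codes.

\section{Background}\label{sec:back}

A topological dynamical system is a homeomorphism of a compact metric space. We write $M(X)$ for the set of invariant Borel probability measures, with the weak star topology, and $E(X)$ for the ergodic ones. Shift spaces are two-sided and have finite alphabets. Put $[n]=\{1,\dots,n\}$. The symmetric group $S_n$ acts on $n$-tuples by $(gx)_{g(i)}=x_i$. We write $p_i$ for the $i$-th projection, and $p_u(x)=(x_{u(1)},\dots,x_{u(n)})$ for $u:[n]\to[d]$ and $x\in X^d$.

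Let $\pi:X\to Y$ be a factor map and $\nu\in E(Y)$. The \emph{degree} $d_\nu$ is the $\nu$-almost sure value of $|\pi^{-1}(y)|$. An $n$-fold \emph{relative joining} over $\nu$ is a measure in $M(X^n)$ that is carried by $\{\pi x_1=\dots=\pi x_n\}$ and projects to $\nu$. A \emph{degree joining} is an ergodic $d_\nu$-fold relative joining whose coordinates are almost surely distinct. Thus a typical point of a degree joining enumerates a whole fiber.

\begin{theorem}[{\cite[Sections 4 and 5]{Y}}]\label{thm:yoo}
Suppose that $d=d_\nu<\infty$.
\begin{enumerate}
\item A degree joining $\lambda$ over $\nu$ exists, and every other one is $g\lambda$ for some $g\in S_d$.
\item The ergodic $n$-fold relative joinings over $\nu$ are the measures $p_u\lambda$, $u:[n]\to[d]$. In particular, the ergodic lifts of $\nu$ are the margins $p_i\lambda$.
\item The multiplicity $m(\mu)=\#\{i:p_i\lambda=\mu\}$ of an ergodic lift $\mu$ is the number of points carrying the conditional measure $\mu_y$, for $\nu$-a.e.\ $y$.
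\end{enumerate}
\end{theorem}

We use the following facts on a finite-to-one factor code $\pi$ between irreducible sofic shifts; see \cite[Chapters 8 and 9]{LM} and \cite[Section 7]{Y}. It preserves topological entropy and the entropy of each invariant measure. A point is doubly transitive (has dense forward and backward orbits) if and only if its image is. An invariant measure is fully supported if and only if its image is. All doubly transitive points have the same number of preimages, called the degree of $\pi$. If $\pi$ is a 1-block code on a 1-step SFT, it has \emph{no diamonds}: a word is determined by its image and its two end symbols. Every irreducible sofic shift is the image of an irreducible SFT under a code of degree one.

For an irreducible shift space $X$, let $M^*(X)$ be the set of measures in $M(X)$ that are carried by the doubly transitive points. This set is convex, consists of fully supported measures, and contains all fully supported ergodic measures.

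The \emph{components} of a 1-step SFT are the non-empty subshifts defined by the strongly connected components of its graph. They are pairwise disjoint. Every irreducible subshift, in particular the support of an ergodic measure, lies in one of them.

Our Markov measures are ergodic and may have any finite memory. A \emph{hidden Markov measure} is the image of one under a sliding block code. Let $C$ be an irreducible 1-step SFT and let $\lambda\in M(C)$ be fully supported. For $k\ge1$, let $\lambda^{[k]}$ be the $k$-step Markov measure that agrees with $\lambda$ on words of length $k+1$. It is fully supported and ergodic on $C$, even if $\lambda$ is not ergodic. Its entropy is the conditional entropy of $x_0$ given $x_1,\dots,x_k$ under $\lambda$. Hence $h(\lambda^{[k]})$ decreases to $h(\lambda)$. For fixed $k$, both $\lambda^{[k]}$ and $h(\lambda^{[k]})$ depend continuously on $\lambda$.

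\section{The group of an ergodic measure}\label{sec:group}

In this section, $\pi:X\to Y$ is any factor map between topological dynamical systems, and $\nu\in E(Y)$ has finite degree $d$.

\begin{definition}
The \emph{group of $\nu$} is $G_\nu=\Stab(\lambda)=\{g\in S_d:g\lambda=\lambda\}$, where $\lambda$ is a degree joining over $\nu$.
\end{definition}

By Theorem~\ref{thm:yoo}(1), $G_\nu$ is well defined up to conjugacy in $S_d$, and equalities involving it are understood in this sense. The next theorem expresses the classical theory of finite extensions in terms of degree joinings. It contains \eqref{eq:yoo}.

\begin{theorem}\label{thm:orbits}
For $u,u':[n]\to[d]$, we have $p_u\lambda=p_{u'}\lambda$ if and only if $u'=g\circ u$ for some $g\in\Stab(\lambda)$. In particular, the ergodic lifts of $\nu$ correspond to the orbits of $G_\nu$ on $[d]$, and the multiplicity of a lift is the size of its orbit.
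\end{theorem}

\begin{proof}
The identity $p_{g\circ u}(gx)=p_u(x)$ gives one direction. Suppose that $p_u\lambda=p_{u'}\lambda$. Join two copies of $\lambda$ relatively independently over this common factor, and take a typical ergodic component. This is an ergodic self-joining of $\lambda$ under which $p_u(x)=p_{u'}(x')$ almost surely. The tuples $x$ and $x'$ then enumerate the same fiber, so $x'=gx$ for a unique $g\in S_d$. The permutation $g$ is an invariant function of $(x,x')$, hence constant. Therefore $g\lambda=\lambda$. Finally $x_{u(j)}=x'_{u'(j)}=x_{g^{-1}u'(j)}$, so $u'=g\circ u$.
\end{proof}

\begin{remark}
Invertibility, which is assumed in \cite{Y}, can be dropped. Let $T:X\to X$ and $S:Y\to Y$ be continuous surjections. Suppose there is an integer $d$ such that $\nu\{y:|T^n\pi^{-1}(y)|\le d\}>0$ for some $n\ge0$, and take the least such $d$. We claim that the natural extension of $\nu$ has degree $d$.

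Let $(y_k)_{k\in\mathbb Z}$ be a typical full orbit, and let $F_k$ be the set of $k$-th terms of the full orbits above it. By compactness, $F_k$ is the decreasing intersection of the sets $T^n\pi^{-1}(y_{k-n})$. These sets all have at least $d$ points, and by ergodicity one of them has at most $d$. So $|F_k|=d$ for all $k$, and the surjections $T:F_k\to F_{k+1}$ are bijections. This proves the claim. Ergodic measures correspond bijectively to their natural extensions, so \eqref{eq:yoo} and Theorem~\ref{thm:orbits} hold with this $d$, multiplicities being computed in the natural extensions.
\end{remark}

\section{Measures with a prescribed stabilizer}\label{sec:stab}

In this section we prove three realization theorems. Throughout, $C$ is an infinite irreducible 1-step SFT, and $G$ is a finite group acting by automorphisms of the graph of $C$, freely on the symbols. Stabilizers are taken in $G$. Note that $(g\lambda)^{[k]}=g(\lambda^{[k]})$, and that the measure of maximal entropy $\lambda_{\max}$ is $G$-invariant.

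Let $\Sigma$ be the edge shift of the quotient graph, and let $q:C\to\Sigma$ be the quotient map. Since the action is free, a path of the quotient graph has a unique lift once the lift of one vertex is chosen. So the fibers of $q$ are the $G$-orbits.

Fix a symbol $o$ of $C$. A \emph{loop} is a path $w$ in the quotient graph from the vertex $Go$ to itself, and $|w|$ is its length. The lift of $w$ that starts at $o$ ends at $\gamma(w)o$ for a unique $\gamma(w)\in G$, and $\gamma(ww')=\gamma(w)\gamma(w')$. Every loop is uniquely a concatenation of first return loops, which we call \emph{letters}. Since $\Sigma$ is infinite and irreducible, there are at least two letters. Fix two of them, $a$ and $b$.

\begin{lemma}\label{lem:periodic}
For every $H\le G$ there is a measure $\omega\in M(C)$ of zero entropy with $\Stab(\omega)=H$.
\end{lemma}

\begin{proof}
Let $w=a^{|G|}b^{|G|}$. The point $w^\infty\in\Sigma$ has least period $|w|$. Since $\gamma(w)=1$, its lift $x$ through $o$ has the same period. If $gx=\sigma^jx$, then $|w|$ divides $j$, so $gx=x$ and $g=1$. Thus the translates of the orbit of $x$ are pairwise disjoint. Let $\omega$ be uniform on the union of the translates by $H$.
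\end{proof}

\begin{theorem}\label{thm:markov}
For every $H\le G$ and $0<t<h(C)$, there is a fully supported Markov measure $\lambda$ on $C$ with $\Stab(\lambda)=H$ and $h(\lambda)=t$.
\end{theorem}

\begin{proof}
Take $\omega$ from Lemma~\ref{lem:periodic}, and put $\lambda_s=(1-s)\omega+s\lambda_{\max}$, so that $h(\lambda_s)=sh(C)$. Choose $0<s_0<s_1<1$ with $s_0h(C)<t<s_1h(C)$. Take $k$ so large that $h(\lambda_{s_0}^{[k]})<t$ and that, for each $g\notin H$, the measures $g\omega$ and $\omega$ differ on a word of length $k+1$. Since $g\lambda_s-\lambda_s=(1-s)(g\omega-\omega)$, the stabilizer of $\lambda_s^{[k]}$ is $H$ for all $s\in[s_0,s_1]$. The entropy of $\lambda_s^{[k]}$ is continuous in $s$ and exceeds $t$ at $s_1$. So it takes the value $t$.
\end{proof}

For infinite-to-one codes we will need several pressures to be exactly equal, while the stabilizer stays fixed. The next theorem provides this.

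\begin{theorem}\label{thm:vector}
Let $G$ act linearly on a finite-dimensional real vector space $V$, with no non-zero fixed vector. Let $\Phi:M^*(C)\to V$ be continuous, affine and equivariant, and suppose that its image spans $V$. Let $H\le G$, let $v\in V$ be fixed by $H$, and let $0<t<h(C)$. Then there are $\varepsilon>0$ and a fully supported Markov measure $\lambda$ on $C$ with
\[
\Stab(\lambda)=H,\qquad h(\lambda)=t,\qquad \Phi(\lambda)=\varepsilon v .
\]
\end{theorem}

\begin{proof}
Let $V^H$ be the space of vectors fixed by $H$, and let $\mathcal N$ be the set of $H$-invariant measures in $M^*(C)$. The map $\Psi=(\Phi,h):\mathcal N\to V^H\times\mathbb R$ is affine.

\emph{Step 1: $(0,t)$ is an interior point of $\Psi(\mathcal N)$.}
The map $\Phi$ vanishes on $G$-invariant measures. Averaging the measures of Theorem~\ref{thm:markov} over $G$, we see that the convex set $\Psi(\mathcal N)$ contains $\{0\}\times(0,h(C))$. If $(0,t)$ were a boundary point, a supporting functional there would vanish on the second coordinate. We would get a non-zero linear functional $\ell$ on $V^H$ with $\ell\circ\Phi\le0$ on $\mathcal N$.

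Let $A:V\to V^H$ be averaging over $H$. For $\lambda\in M^*(C)$ and $g\in G$, we have $A\Phi(g\lambda)\in\Phi(\mathcal N)$, so $\ell A\Phi(g\lambda)\le0$. The sum of these numbers over $g$ is zero, because $\sum_g g\Phi(\lambda)$ is fixed by $G$. Hence $\ell A\Phi(\lambda)=0$ for all $\lambda$. The image of $\Phi$ spans $V$, so $\ell=0$, a contradiction.

\emph{Step 2: a simplex of measures with stabilizer $H$.}
Fix $\varepsilon>0$ such that $z=(\varepsilon v,t)$ is also interior. Choose $\lambda_0,\dots,\lambda_r\in\mathcal N$ whose images under $\Psi$ are the vertices of a simplex with $z$ in its interior. Theorem~\ref{thm:markov} gives uncountably many ergodic measures in $\mathcal N$ with stabilizer $H$. They are pairwise singular, so one of them, say $\eta$, is singular to all the measures $g\lambda_j$.

Let $\Delta$ be the convex hull of the measures $(1-\delta)\lambda_j+\delta\eta$. For small $\delta>0$, the map $\Psi$ is a homeomorphism from $\Delta$ onto a simplex with $z$ in its interior. If $\lambda\in\Delta$ and $g\notin H$, then $g\eta$ is singular to $\lambda$, while $g\lambda\ge\delta g\eta$. So every $\lambda\in\Delta$ has stabilizer $H$. Since $\Delta$ is compact, one word length distinguishes $g\lambda$ from $\lambda$ for all $\lambda\in\Delta$ and all $g\notin H$. Hence, for all large $k$, we have $\Stab(\lambda^{[k]})=H$ for every $\lambda\in\Delta$.

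\emph{Step 3: passing to Markov measures.}
The maps $\Psi_k(\lambda)=\Psi(\lambda^{[k]})$ are continuous on $\Delta$, and they converge uniformly to $\Psi$. For the entropy coordinate this is Dini's theorem. For the other coordinate it follows from the compactness of $\Delta$ and the continuity of $\Phi$, because $\zeta_k\to\zeta$ in $\Delta$ implies $\zeta_k^{[k]}\to\zeta$ in $M^*(C)$.

Let $B\subset\Psi(\Delta)$ be a closed ball centered at $z$. For large $k$, the map
\[
\xi\mapsto z+\xi-\Psi_k\bigl((\Psi|_\Delta)^{-1}\xi\bigr)
\]
sends $B$ into itself. By Brouwer's theorem it has a fixed point. So $\Psi(\lambda^{[k]})=z$ for some $\lambda\in\Delta$, and $\lambda^{[k]}$ is the required measure.
\end{proof}

Next we prescribe the isomorphism type. Let $p$ be the period of $C$. Give each symbol its cyclic class in $\mathbb Z/p$, so that $o$ has class $0$ and the class increases by one along each edge. Each $g\in G$ adds a constant $\chi(g)$ to all classes. The map $\chi:G\to\mathbb Z/p$ is a homomorphism, and $\chi(\gamma(w))\equiv|w|$ for every loop $w$.

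For trivial $G$ and $p=1$, the following is the known full universality of mixing SFTs, which goes back to Krieger and to Lind and Thouvenot (see \cite{QS}). We adapt the marker method used for such results. For a related topological embedding theorem over amenable groups, see \cite{B}.

\begin{theorem}\label{thm:universal}
Let $H\le G$. Let $(\Omega,T,\rho)$ be an invertible ergodic system on a non-atomic standard probability space, with $h(\rho)<h(C)$. Suppose that $H$ acts on $\Omega$ freely, preserving $\rho$ and commuting with $T$. The following are equivalent.
\begin{enumerate}
\item The system is $H$-equivariantly isomorphic to $(C,\sigma,\lambda)$ for some fully supported $\lambda\in E(C)$ with $\Stab(\lambda)=H$.
\item There is a measurable $\tau:\Omega\to\mathbb Z/p$ with $\tau\circ T=\tau+1$ and $\tau\circ g=\tau+\chi(g)$ almost everywhere, for all $g\in H$.
\end{enumerate}
In particular, (1) always holds if $C$ is mixing.
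\end{theorem}

\begin{proof}
If (1) holds, let $\tau$ be the class of the symbol at time zero. Now assume (2). By the Jewett--Krieger theorem in its symbolic form \cite{K}, we may take $\bar\Omega=\Omega/H$ to be a uniquely ergodic subshift. Its topological entropy is then $h(\rho)$. Fix $h(\rho)<\beta<\beta'<\beta''<h(C)$.

\emph{Step 1: counting loops.}
We claim that there are $K\ge1$ and $n_0$ with the following property. If $n\ge n_0$, $g\in G$ and $\chi(g)\equiv n$, then at least $e^{\beta'n}$ loops $u$ have $|u|=n$, have $\gamma(u)=g$, and do not contain $K$ consecutive letters $a$.

Loops with $\gamma=g$ correspond to paths from $o$ to $go$. By the Perron--Frobenius theorem, there is $D$ such that these exist in every length $n\ge D$ with $n\equiv\chi(g)$. Also, for some multiple $l$ of $p$, at least $e^{\beta''l}$ loops of length $l$ have $\gamma=1$ and are not powers of $a$. Concatenate any $\lfloor(n-D)/l\rfloor$ of the latter, and finish with one loop of the remaining length that has $\gamma=g$. This proves the claim with $K=D+2l$.

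\emph{Step 2: code words.}
For a loop $v$, possibly empty, with $\#v$ letters, put
\[
E(v)=a^k\,b\,v\,b^k,\qquad k=K+\#v .
\]
Let $\delta=1-\beta/\beta'$. Take $N$ so large that $|E(\emptyset)b|\le\delta N$, that $(1-\delta)N\ge n_0$, and that $\bar\Omega$ has at most $e^{\beta n}$ words of each length $n\ge N$.

Fix a measurable section $s:\bar\Omega\to\Omega$. By Rokhlin's lemma, there is a set $B_0\subset\bar\Omega$ of positive measure, with return times at least $N$, on which $\tau\circ s$ is constant. Remove from $B_0$ the sets $\bigcup_{0\le i<j}T^iD_j$, $j\ge1$, where the $D_j$ have positive and sufficiently small measures. What remains is a set $B$ of positive measure whose return time $r\ge N$ is essentially unbounded.

Enumerate all loops as $v_1,v_2,\dots$. Choose values $n_1<n_2<\cdots$ that $r$ takes with positive probability, with $|E(v_j)b|\le\delta n_j$. Put $v(n_j)=v_j$, and $v(n)=\emptyset$ for all other $n$. Let $n\ge N$ and $g\in H$ with $\chi(g)\equiv n$. By Step 1, there are at least $e^{\beta'(1-\delta)n}=e^{\beta n}$ loops
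\[
E(v(n))\,u\,b
\]
of length $n$ with $\gamma=g$ in which $u$ does not contain $a^K$. So we can assign distinct such loops $W(z,g)$ to the words $z$ of length $n$ in $\bar\Omega$. We call them code words.

\emph{Step 3: the map.}
For $\omega\in B$ and $r=r(\omega)$, define $\alpha(\omega)\in H$ by $T^rs(\omega)=\alpha(\omega)s(T^r\omega)$. Applying $\tau$ gives $\chi(\alpha(\omega))\equiv r$. Let $o=e_0,e_1,\dots,e_r=\alpha(\omega)o$ be the lift of $W(\omega_{[0,r)},\alpha(\omega))$.

Almost every point of $\Omega$ is uniquely of the form $T^igs(\omega)$ with $\omega\in B$, $0\le i<r(\omega)$ and $g\in H$. Label this point by the symbol $ge_i$. Then $T^rgs(\omega)$ has the label $g\alpha(\omega)o=ge_r$, so the labels along an orbit form a point of $C$. This defines a map $\varphi:\Omega\to C$ that intertwines $T$ with $\sigma$ and commutes with $H$. The point $q\varphi(\xi)$ is a concatenation of code words.

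\emph{Step 4: decoding.}
Read such a concatenation as a sequence of letters. Call a maximal run of $j\ge K$ letters $a$ \emph{long}, and call the next $j$ letters its \emph{shadow}. A long run either is the initial run $a^k$ of a code word, or lies in the part $v$ of one. Every shadow lies in the part $bvb^k$ of a code word, and the shadow of the initial run covers $v$. So the code words begin exactly at the long runs that do not begin in a shadow.

A code word determines its length $n$, its value $g$ under $\gamma$, and then $z$. Hence $q\varphi(\xi)$ determines the image of $\xi$ in $\bar\Omega$. As $H$ acts freely on $C$, the map $\varphi$ is injective on a set of full measure. It is therefore an isomorphism onto $(C,\sigma,\lambda)$, where $\lambda=\varphi\rho$.

Every loop occurs with positive probability under $q\lambda$, so $q\lambda$ and $\lambda$ are fully supported. Almost every conditional measure of $\lambda$ over $q$ is carried by one $H$-orbit. It is also invariant under $\Stab(\lambda)$, which contains $H$ and acts freely. Thus $\Stab(\lambda)=H$.
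\end{proof}

\section{Multiplicity structures for finite-to-one factor codes}\label{sec:finite}

In this section we determine the groups $G_\nu$ of a finite-to-one code, and then answer the questions of \cite{Y}.

First let $\pi:X\to Y$ be a finite-to-one factor code on an irreducible SFT, recoded so that $X$ is 1-step and $\pi$ is 1-block. Let $\Lambda_n\subset X^n$ be the 1-step SFT of $n$-tuples that have a common image and have $n$ distinct symbols at every time. It is empty when $n$ exceeds the size of the alphabet. When $n$ is the degree of $\pi$, it is the topological degree joining of \cite{Y}. For a component $C$ of $\Lambda_n$, let $\pi_C:C\to Y$ be the restriction of $\pi\circ p_1$, which is finite-to-one, and let
\[
G_C=\{g\in S_n:gC=C\}.
\]
This group acts on the graph of $C$, freely on the symbols. It contains the stabilizer in $S_n$ of every measure carried by $C$.

\begin{definition}
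A component of $\Lambda_n$ is \emph{maximal} if it is not the image of a component of $\Lambda_{n+1}$ under deletion of the last coordinate.
\end{definition}

\begin{lemma}\label{lem:maximal}
Every degree joining is carried by a maximal component. Conversely, an ergodic measure whose support is a maximal component is a degree joining over its image.
\end{lemma}

\begin{proof}
Let $\lambda$ be a degree joining over $\nu$, and let $n=d_\nu$. Suppose that two coordinates share their symbol at time zero with positive probability. By ergodicity, they almost surely share symbols at arbitrarily large positive and negative times. There are no diamonds, so the two coordinates are equal, a contradiction. Thus $\lambda$ is carried by a component $C$ of $\Lambda_n$. If $C$ were not maximal, every point of $\pi_C(C)$ would have more than $n$ preimages, contradicting $n=d_\nu$.

Conversely, let $\lambda$ be ergodic, with support a maximal component $C\subset\Lambda_n$. Let $\lambda'$ be a degree joining over $\nu=\pi_C\lambda$. By Theorem~\ref{thm:yoo}(2), $\lambda=p_u\lambda'$, and $u$ must be injective. If $d_\nu>n$, extend $u$ to an injection $u'$ defined on $[n+1]$. By the first part, $p_{u'}\lambda'$ is carried by a component of $\Lambda_{n+1}$. The image of this component in $\Lambda_n$ is irreducible and contains $\supp\lambda=C$, so it equals $C$. This contradicts maximality. Hence $d_\nu=n$.
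\end{proof}

\begin{theorem}\label{thm:all}
Let $\pi:X\to Y$ be a finite-to-one factor code on an irreducible SFT, and let $H\le S_n$. There is $\nu\in E(Y)$ with $d_\nu=n$ and $G_\nu=H$ if and only if $\Lambda_n$ has a maximal component $C$ such that either
\begin{enumerate}
\item $C$ is infinite and $H\le G_C$, or
\item $C$ is a periodic orbit and $H=G_C$.
\end{enumerate}
The lists of multiplicities that occur for $\pi$ are exactly the lists of orbit sizes of these groups. In case (1), $\nu$ can be chosen hidden Markov, with support $\pi_C(C)$ and with any given entropy in $(0,h(C))$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:maximal}, a degree joining is carried by a maximal component $C$, so its stabilizer lies in $G_C$. If $C$ is finite, it has only one invariant measure. That measure has stabilizer $G_C$, and it is a degree joining by the same lemma. If $C$ is infinite and $H\le G_C$, then Theorem~\ref{thm:markov} gives a Markov measure with support $C$, stabilizer $H$ and the given entropy. It is a degree joining by the lemma, and we let $\nu$ be its image. The statement on multiplicities follows from Theorem~\ref{thm:orbits}.
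\end{proof}

Equality of sofic shifts is decidable \cite[Section 3.4]{LM}. So the maximal components, and with them all the groups and lists in the theorem, can be computed from the code.

Now let $\pi:X\to Y$ be a finite-to-one factor code of degree $d$ between infinite irreducible sofic shifts. Choose a code $\theta:R\to X$ of degree one from an irreducible SFT, and form $\Lambda_d\subset R^d$ for the code $\pi\theta$. Call a component $C$ of $\Lambda_d$ \emph{principal} if its projection $\pi_C$ to $Y$ is onto. Put $\theta_i=\theta\circ p_i:C\to X$.

\begin{theorem}\label{thm:full}
Principal components exist, and any two differ by a permutation of coordinates. Fix one of them, $C$, and put $G_\pi=G_C$.
\begin{enumerate}
\item Let $\nu\in E(Y)$ be fully supported, and let $\lambda$ be an ergodic lift of $\nu$ to $C$. Then $\lambda$ is fully supported, and $(\theta_1,\dots,\theta_d)\lambda$ is a degree joining over $\nu$ with stabilizer $\Stab(\lambda)$.
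\item The groups $G_\nu$ of the fully supported $\nu\in E(Y)$ are exactly the subgroups of $G_\pi$. Each occurs for a hidden Markov measure of any given entropy in $(0,h(Y))$.
\item $G_\pi$ is transitive on $[d]$.
\end{enumerate}
\end{theorem}

\begin{proof}
A fully supported $\nu\in E(Y)$ has degree $d$ for both $\pi$ and $\pi\theta$. By Lemma~\ref{lem:maximal}, a degree joining for $\pi\theta$ is carried by a component $C_0$ of $\Lambda_d$. The image of $C_0$ contains $\supp\nu$, so $C_0$ is principal. If $C$ is any principal component, then $\nu$ has an ergodic lift $\lambda$ to $C$. Any such lift has $d$ distinct coordinates, so it is a degree joining for $\pi\theta$. By Theorem~\ref{thm:yoo}(1), $C$ is a translate of $C_0$.

(1) The measure $\lambda$ and its margins are lifts of $\nu$ under finite-to-one factor codes, so they are fully supported. The map $\theta\times\dots\times\theta$ commutes with $S_d$, and it is injective on tuples of doubly transitive points. These tuples carry all the measures $g\lambda$. This gives (1).

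(2) Since $h(C)=h(Y)>0$, this follows from (1) and Theorem~\ref{thm:markov}.

(3) The measure of maximal entropy on $C$ is a degree joining for $\pi\theta$ with stabilizer $G_\pi$. Its margins have entropy $h(Y)=h(R)$, so they all equal the measure of maximal entropy on $R$. Now apply Theorem~\ref{thm:orbits}.
\end{proof}

By (2), the conjugacy class of $G_\pi$ does not depend on the choices made. Theorem~\ref{thm:universal} describes the lifts themselves.

\begin{corollary}\label{cor:types}
Let $C$ be an infinite maximal component as in Theorem~\ref{thm:all}, or a principal component as in Theorem~\ref{thm:full}. Let $H\le G_C$ and $(\Omega,T,\rho)$ satisfy the hypotheses and condition (2) of Theorem~\ref{thm:universal}. Then there is $\nu\in E(Y)$ with support $\pi_C(C)$ and $G_\nu=H$, such that $(Y,\nu)$ is isomorphic to $\Omega/H$ and the ergodic lifts of $\nu$ are the extensions $\Omega/H_i\to\Omega/H$. Here $i$ runs over representatives of the orbits of $H$, and $H_i$ is the stabilizer of $i$ in $H$.
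\end{corollary}

\begin{proof}
Identify $\Omega$ with $(C,\lambda)$ by Theorem~\ref{thm:universal}. By Lemma~\ref{lem:maximal} or Theorem~\ref{thm:full}(1), we may regard $\lambda$ as a degree joining with stabilizer $H$. Two $\lambda$-generic tuples that enumerate the same fiber differ by a permutation that fixes $\lambda$, that is, by an element of $H$. They have the same $i$-th coordinate exactly when this element lies in $H_i$.
\end{proof}

The next corollary gives negative answers to both questions in \cite[Section 6]{Y} (for $N\ge2$ in the first).

\begin{corollary}\label{cor:generic}
In the setting of Theorem~\ref{thm:full}, the fully supported ergodic measures with $G_\nu=G_\pi$ form a residual subset of $M(Y)$. Each of them has exactly one invariant lift to $X$.
\end{corollary}

\begin{proof}
Let $\mathcal U$ be the set of fully supported ergodic measures with only one invariant lift to $C$. That lift is $G_\pi$-invariant, so $G_\nu=G_\pi$ on $\mathcal U$. By compactness, the measures whose set of lifts has diameter less than $1/n$ form an open set. Ergodicity and full support are $G_\delta$ conditions, so $\mathcal U$ is a $G_\delta$ set.

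For density, take $\nu\in M(Y)$ and a $G_\pi$-invariant lift $\lambda\in M(C)$. The measure $\lambda'=((1-\delta)\lambda+\delta\lambda_{\max})^{[k]}$ is $G_\pi$-invariant, and its image $\nu'$ is close to $\nu$ for small $\delta>0$ and large $k$. Every ergodic lift of $\nu'$ to $C$ is a degree joining, hence equals $g\lambda'$ for some $g$. This $g$ preserves $C$, so $g\lambda'=\lambda'$. Thus $\nu'\in\mathcal U$. The last assertion holds because $G_\pi$ is transitive.
\end{proof}

We turn to the closing question of \cite{Y}. The proof combines the lifting of Markov measures due to Tuncel \cite{T} with the classical test for equality of hidden Markov measures \cite{BK}.

\begin{theorem}\label{thm:algorithm}
There is an algorithm with the following input: a finite-to-one factor code $\pi:X\to Y$ on an irreducible SFT, and a hidden Markov measure $\nu$ on $Y$ given by rational transition probabilities. It computes $d_\nu$, a degree joining and $G_\nu$, and hence all ergodic lifts with their multiplicities.
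\end{theorem}

\begin{proof}
After recoding, $\nu=\psi\rho$, where $\psi$ is a 1-block code and $\rho$ is the Markov measure of an irreducible rational stochastic matrix $Q$. Let $U=\supp\rho$, and consider the 1-step SFTs
\[
\Xi_n=\{(u,x)\in U\times\Lambda_n:\psi(u)=\pi(x_1)\}.
\]
Find the largest $n$ for which a component $D$ of $\Xi_n$ projects onto $U$. Every point of $\psi(U)$ then has at least $n$ preimages, so $n\le d_\nu$. On the other hand, an ergodic joining over $\nu$ of $\rho$ with a degree joining is carried by a component of $\Xi_{d_\nu}$, and this component projects onto $U$. So $n=d_\nu$.

Give each edge of $D$ the $Q$-weight of its image in $U$, and let $\hat Q$ be the resulting matrix. Since $\pi$ has no diamonds, each word of $U$ has at least one and boundedly many lifts to $D$. So $\hat Q$ has spectral radius $1$, and we can compute a positive rational vector $\xi$ with $\hat Q\xi=\xi$. Consider the Markov measure on $D$ with transition probabilities $\hat Q(e,e')\xi(e')/\xi(e)$. Its image in $U$ is bounded by a multiple of $\rho$, so it equals $\rho$ by ergodicity. Its image $\lambda$ in $\Lambda_n$ is therefore a degree joining over $\nu$.

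It remains to test whether $g\lambda=\lambda$. The difference of the two measures on a word $w_1\cdots w_k$ has the form $\alpha M_{w_1}\cdots M_{w_k}\beta$, with known rational vectors and matrices of some size $s$. The spans of the vectors $\alpha M_{w_1}\cdots M_{w_j}$, $j\le k$, stop growing by $k=s$. So it suffices to compare words of length at most $s$.
\end{proof}

The same procedure works for real algebraic transition probabilities.

\section{Examples}\label{sec:ex}

In this section we compute $G_\pi$ for two families of constant-to-one codes.

\begin{example}\label{ex:linear}
Let $\ell$ be a prime, $F=\mathbb Z/\ell$ and $a\in F\setminus\{0\}$. On $X=Y=F^{\mathbb Z}$, put $\pi(x)_i=x_{i+1}-ax_i$. Every measure has degree $\ell$. Index the coordinates of $\Lambda_\ell$ by $F$. A point of $\Lambda_\ell$ over $y$ is then a sequence of bijections $s_i:F\to F$ with $s_{i+1}=as_i+y_i$. The maps $t\mapsto at+b$ generate the group
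\[
A=\{t\mapsto a^jt+b: j\in\mathbb Z,\ b\in F\}.
\]
So the components correspond to the cosets $As$, and all of them are principal. A permutation $g$ acts by $s\mapsto s\circ g^{-1}$, whence $G_\pi=A$.

A subgroup of $A$ that contains a non-trivial translation is transitive. Any other subgroup is conjugate to the group of multiplications by a subgroup of $\langle a\rangle$. Hence the lists of multiplicities, over all $\nu\in E(Y)$, are exactly
\[
(\ell)\qquad\text{and}\qquad(1,\underbrace{e,\dots,e}_{(\ell-1)/e}),\quad e\mid\operatorname{ord}(a).
\]

For $\ell=5$ and $a=-1$, this proves the claim of Example~\ref{ex:intro}. There $C$ has period two, so a measure with five ergodic lifts must have the eigenvalue $-1$, as observed in \cite{Y}. Conversely, by Corollary~\ref{cor:types}, every non-atomic ergodic system with this eigenvalue and with entropy below $\log5$ is isomorphic to a fully supported measure with five ergodic lifts.

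For $\ell=2$, the component $C$ is mixing. So every ergodic two-point extension of a non-atomic system of entropy below $\log 2$ is isomorphic to $\pi:(X,\mu)\to(Y,\pi\mu)$ for some fully supported $\mu$.
\end{example}

\begin{example}
Let $G\le S_d$ be transitive, with $d\ge2$. Let $Y=G^{\mathbb Z}$, and let $X$ be the set of $(y,j)\in Y\times[d]^{\mathbb Z}$ with $j_{i+1}=y_i(j_i)$ for all $i$. This is an irreducible SFT, and the projection $\pi$ to $Y$ has degree $d$. The computation of Example~\ref{ex:linear}, now with $s_{i+1}=y_i\circ s_i$, gives $G_\pi=G$. So transitivity is the only general restriction on $G_\pi$. For $G=S_d$, every partition of $d$ occurs as a list of multiplicities.
\end{example}

\section{Multiplicity structures for infinite-to-one factor codes}\label{sec:infinite}

In this section, $\pi:X\to Y$ is any factor code from an irreducible SFT onto an infinite shift space, and $f:X\to\mathbb R$ is H\"older continuous. A \emph{relative equilibrium state} over $\nu$ is a lift $\mu\in M(X)$ of $\nu$ that maximizes $h(\mu)+\int f\,d\mu$.

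We first recall the theory of class degree. For $x,x'\in\pi^{-1}(y)$, write $x\to x'$ if, for every $n$, some point of $\pi^{-1}(y)$ agrees with $x$ on $(-\infty,n]$ and is right asymptotic to $x'$. The classes of the relation ``$x\to x'$ and $x'\to x$'' are the \emph{transition classes} over $y$.

\begin{theorem}[\cite{AQ}]\label{thm:AQ}
The number of transition classes is the same over all doubly transitive points. It is called the class degree. If it equals one, $X$ is 1-step and the code is 1-block, then there are a word $w$ of the image, a position in $w$, and a symbol of $X$ with the following property. Every preimage of $w$ has the same two end symbols as some preimage of $w$ that has this symbol at this position.
\end{theorem}

\begin{theorem}[\cite{Y18}]\label{thm:decomp}
If $\pi$ has class degree $c$, then $\pi=\pi_2\circ\pi_1$, where $\pi_1:X\to Z$ is a factor code of class degree one and $\pi_2:Z\to Y$ is a finite-to-one factor code of degree $c$.
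\end{theorem}

\begin{theorem}[\cite{AAY}]\label{thm:AAY}
Over a fully supported ergodic measure, the number of ergodic relative equilibrium states of $f$ is at most the class degree.
\end{theorem}

Relative equilibrium states exist because entropy is upper semicontinuous. Over an ergodic measure, almost all their ergodic components are again relative equilibrium states.

Fix a decomposition as in Theorem~\ref{thm:decomp}. Let $y$ be doubly transitive. Its $c$ preimages $z\in Z$ are doubly transitive, so each set $\pi_1^{-1}(z)$ lies in one transition class over $y$. There are $c$ classes, so these sets are the classes. For an ergodic lift $\mu$ of a fully supported $\nu$, define the \emph{class multiplicity} of $\mu$ as the number of transition classes of positive $\mu_y$-measure (compare \cite{Y15,AHQ}). By Theorem~\ref{thm:yoo}(3), it is almost surely the multiplicity of $\pi_1\mu$ with respect to $\pi_2$.

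For $\eta\in M(Z)$, let
\[
P(\eta)=\sup\Bigl\{h(\mu)-h(\eta)+\int f\,d\mu:\ \mu\in M(X),\ \pi_1\mu=\eta\Bigr\}.
\]
To apply Theorem~\ref{thm:vector} we need continuity of $P$, which comes from class degree one.

\begin{lemma}\label{lem:pressure}
The function $P$ is affine on $M(Z)$ and continuous at every point of $M^*(Z)$.
\end{lemma}

\begin{proof}
Changing $f$ by at most $\varepsilon$ changes $P$ by at most $\varepsilon$, so we may assume that $f$ is locally constant. After recoding $X$ and adding a constant to $f$, we may assume that $X$ is 1-step, $\pi_1$ is 1-block and $f(x)=f(x_0)\ge0$. For a word $u$ of $Z$, put
\[
F(u)=\log\sum_{\pi_1(x_1\cdots x_{|u|})=u}\exp\sum_if(x_i),
\]
where the outer sum runs over words of $X$. Then $F(uv)\le F(u)+F(v)$, and $0\le F(u)\le B|u|$ for some constant $B$. The relative variational principle \cite{LW}, in the form with preimage words given in \cite{PS}, states that for all $\eta\in M(Z)$,
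\begin{equation}\label{eq:LW}
P(\eta)=\lim_{n\to\infty}\frac1n\int F(z_{[0,n)})\,d\eta=\inf_n\frac1n\int F(z_{[0,n)})\,d\eta .
\end{equation}
So $P$ is affine and upper semicontinuous.

Let $w$ be the word given by Theorem~\ref{thm:AQ} for $\pi_1$. Take a preimage of $uw$ and a preimage of $wv$. Reroute both through the distinguished symbol, and splice them there. The result is a preimage of $uwv$ that retains the parts over $u$ and over $v$. The two forgotten parts over $w$ have total weight at most $e^{2F(w)}$, and $f\ge0$. Hence
\begin{equation}\label{eq:super}
F(uwv)\ge F(uw)+F(wv)-2F(w).
\end{equation}

Fix $L>2r$, and cut $z_{[0,nL)}$ into $n$ windows of length $L$. Call a window $u$ \emph{good} if $w$ occurs within its first $r$ symbols and within its last $r$ symbols. In each good window, choose one such occurrence at each end. Let $u^\circ$ be the subword that begins with the first and ends with the second. Then $F(u^\circ)\ge F(u)-2Br$. The chosen occurrences are pairwise disjoint. Applying \eqref{eq:super} at each of them, and using $F\ge0$ on the pieces other than the $u^\circ$, we get
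\[
F(z_{[0,nL)})\ge\sum_{u\text{ good}}\bigl(F(u)-2Br-4F(w)\bigr).
\]

Let $E_r$ be the clopen set of $z$ such that $w$ does not occur in $z_{[0,r)}$. Under any $\eta'\in M(Z)$, a window fails to be good with probability at most $2\eta'(E_r)$, and $F\le BL$ on every window. Integrating and letting $n\to\infty$ gives
\[
P(\eta')\ge\frac1L\int F(z_{[0,L)})\,d\eta'-\frac{2Br+4F(w)}{L}-2B\eta'(E_r).
\]
The right side is continuous in $\eta'$. Let $\eta'\to\eta$, and then $L\to\infty$. By \eqref{eq:LW}, we obtain $\liminf_{\eta'\to\eta}P(\eta')\ge P(\eta)-2B\eta(E_r)$. If $\eta\in M^*(Z)$, then $\eta(E_r)\to0$ as $r\to\infty$.
\end{proof}

Apply Theorem~\ref{thm:full} to $\pi_2$. We get a principal component $C$, a transitive group $G=G_{\pi_2}\le S_c$, and codes $\theta_i:C\to Z$. The $\theta_i$ are onto, since their images carry lifts of fully supported measures on $Y$. So they map $M^*(C)$ into $M^*(Z)$. Define $\Phi:M^*(C)\to\mathbb R^c$ by
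\[
\Phi(\lambda)_i=P(\theta_i\lambda)-\frac1c\sum_{j=1}^cP(\theta_j\lambda),
\]
and let $V_f$ be the linear span of its image. For $v\in\mathbb R^c$, put $I(v)=\{i:v_i=\max_jv_j\}$.

\begin{theorem}\label{thm:class}
For a list $(m_1,\dots,m_k)$ of positive integers, the following are equivalent.
\begin{enumerate}
\item Over some fully supported $\nu\in E(Y)$, the function $f$ has exactly $k$ ergodic relative equilibrium states, and their class multiplicities are $m_1,\dots,m_k$.
\item For every $t\in(0,h(Y))$, the same holds over some fully supported hidden Markov measure of entropy $t$.
\item There are a subgroup $H\le G$ and a vector $v\in V_f$ fixed by $H$ such that the orbits of $H$ on $I(v)$ have sizes $m_1,\dots,m_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lambda\in E(C)$ be fully supported, with image $\nu$ and stabilizer $H$. By Theorems~\ref{thm:orbits} and~\ref{thm:full}(1), the ergodic lifts of $\nu$ to $Z$ are the measures $\theta_i\lambda$. There is one for each orbit of $H$, and its multiplicity is the size of the orbit. These lifts are fully supported and have entropy $h(\nu)$.

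Each ergodic lift $\mu$ of $\nu$ to $X$ lies over some $\theta_i\lambda$, and then
\[
h(\mu)+\int f\,d\mu\le h(\nu)+P(\theta_i\lambda).
\]
By Theorem~\ref{thm:AAY}, applied to $\pi_1$, equality holds for exactly one ergodic $\mu$ over $\theta_i\lambda$. So the ergodic relative equilibrium states over $\nu$ correspond to the orbits of $H$ on $I(\Phi(\lambda))$, and their class multiplicities are the sizes of these orbits.

The map $\Phi$ is equivariant, because $\theta_{g(i)}\circ g=\theta_i$. In particular $\Phi(\lambda)$ is fixed by $H$. Every fully supported $\nu\in E(Y)$ is the image of some such $\lambda$, so (1) implies (3).

Assume (3). By Lemma~\ref{lem:pressure}, $\Phi$ is continuous and affine. The space $V_f$ is $G$-invariant, and its vectors have coordinate sum zero. Since $G$ is transitive, $V_f$ contains no non-zero fixed vector. Theorem~\ref{thm:vector} gives a fully supported Markov measure $\lambda$ on $C$ with stabilizer $H$, entropy $t$ and $\Phi(\lambda)=\varepsilon v$, where $\varepsilon>0$. As $I(\varepsilon v)=I(v)$, its image satisfies (2). Finally, (2) clearly implies (1).
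\end{proof}

\begin{corollary}\label{cor:sharp}
Let $\pi$ be a factor code of class degree $c$ from an irreducible SFT onto an infinite shift space $Y$, let $f$ be H\"older continuous, and let $0<t<h(Y)$. Then there is a fully supported hidden Markov measure of entropy $t$ over which $f$ has exactly $c$ ergodic relative equilibrium states.
\end{corollary}

\begin{proof}
Take $H=\{1\}$ and $v=0$ in Theorem~\ref{thm:class}.
\end{proof}

Together with Theorem~\ref{thm:AAY}, this characterizes the class degree as the largest number of ergodic relative equilibrium states over a fully supported ergodic measure, whatever the H\"older potential. Smaller numbers need not all occur, and the group alone does not decide which do.

\begin{example}
Let $Y=\{0,1\}^{\mathbb Z}$, and let $Z$ be the set of $(y,j)\in Y\times(\mathbb Z/4)^{\mathbb Z}$ with $j_{n+1}=j_n+y_n$ for all $n$. Fix $J\subset\mathbb Z/4$. Obtain $X$ from $Z$ by replacing each symbol $(0,j)$, $j\in J$, with two interchangeable copies. The projections $X\to Z\to Y$ form a decomposition with $c=4$. We may identify $C$ with $Z$, so that $\theta_i(y,j)=(y,j+i)$ and $G=\mathbb Z/4$.

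For $f=0$, we have $P(\eta)=\eta\{y_0=0,\ j_0\in J\}\log2$. Approximating the four fixed points of $C$ by measures in $M^*(C)$, we see that $V_0$ is spanned by the translates of $1_J-|J|/4$.

If $J=\{0,2\}$, then $V_0$ is spanned by $(1,-1,1,-1)$. The possible lists are
\[
(1,1,1,1),\quad(1,1),\quad(2,2),\quad(2),\quad(4).
\]
So there are never exactly three ergodic measures of maximal relative entropy over a fully supported ergodic measure. If $J=\{0\}$, then $V_0$ consists of all vectors with sum zero, and the lists $(1)$ and $(1,1,1)$ occur as well.
\end{example}

Theorem~\ref{thm:class} is less complete than Theorem~\ref{thm:all} in two respects: it assumes full support, and we have no general procedure for finding $V_f$.

\begin{question}
Can the lists in Theorem~\ref{thm:class} be computed from the code when $f=0$? Which lists occur over ergodic measures without full support?
\end{question}

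\end{document}
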